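\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\sq}{\mathbin{\triangleleft}}
\newcommand{\pr}{\mathbin{\wp}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\GE}{\mathbf{Gen}}
\newcommand{\Pos}{\mathbf{P}}
\newcommand{\Chu}{\mathit{Chu}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Yo}{\mathsf{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Cut Elimination and Coherence for BV-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper settles the coherence problem for BV-categories,
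the star-autonomous categories with a self-dual noncommutative product
that model Guglielmi's logic BV. A categorial cut-elimination theorem
presents the free BV-category by cut-free terms, and shows that
commuting of its diagrams is decidable. The analogue of Kelly's and
Mac Lane's coherence theorem is false: there are two different arrows
with the same graph, of a type in which no constant occurs.
\end{abstract}

\noindent{\it Keywords}: BV-categories, star-autonomous categories,
duoidal categories, cut elimination, categorial coherence

\section{Introduction}

Since the work of Kelly and Mac Lane \cite{KML71}, a coherence theorem
for closed categories has been expected to say that a canonical arrow
is determined by its graph, which records how the occurrences of
letters in its type are linked. For star-autonomous categories such a
theorem was proved by Do\v sen and Petri\'c \cite{DP06}. The only
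obstacle there comes from the propositional constants. In their
absence graphs determine arrows, and this remains so when the mix
principle is added \cite{DP05}.

Guglielmi's logic BV \cite{G07}, a relative of Retor\'e's pomset logic
\cite{R97}, adds to multiplicative linear logic with mix a self-dual
noncommutative connective, which we write $\sq$. Its categorial models,
the BV-categories, were introduced by Blute, Panangaden and Slavnov
\cite{BPS12}. Hefford and Wilson \cite{HW25} obtained many of them by
the Chu construction, and applied them to higher-order quantum theory.
Their relation to identity of proofs is the subject of the recent
paper \cite{ASZ26}. To our knowledge, it has remained open whether two
canonical arrows with the same graph are equal in every BV-category,
and whether equality of canonical arrows is decidable. The known
cut-elimination theorems for BV (see \cite{G07} and \cite{AK24})
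preserve provability, and do not address equality of arrows.

We answer both questions. We show first that every arrow into the unit
of the free BV-category is denoted by a cut-free term, and that
equality of such terms is generated by the duoidal equations together
with three simple equations. All the other arrows are transposes of
these. It follows that the hom-sets are finite and that equality is
decidable. We show next that graphs do \emph{not} determine arrows.
The constants play no part in this failure. It comes from a choice
between two sequential orders, which a proof has to make and which its
graph forgets.

The plan of the positive part is taken from \cite{DP06}: one introduces
Gentzen terms, eliminates cuts without changing the arrow denoted, and
obtains a conservativeness theorem. Our proof of cut elimination is
however semantic. It evaluates arrows in a Chu category over
presheaves, in the manner of normalization by the Yoneda embedding
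\cite{CDS98}. Shulman \cite{S21} used such categories for
conservativeness results on star-autonomous categories, and Atkey and
Kokke \cite{AK24} used their ordered version for provability in BV.
That the Chu construction yields BV-categories is due to \cite{HW25}.
Our counterexample is built around the formula with which Nguy\~{\^e}n
and Stra\ss burger \cite{NS23} separated BV from pomset logic.

Section 2 introduces the free BV-category and its graphs, and Section 3
the Chu categories. Sections 4 and 5 contain the Gentzen terms and the
cut-elimination result, and Section 6 the decidability result. Section
7 introduces a category of partial orders, which serves in Section 8
to refute coherence with respect to graphs. Apart from Mac Lane's
coherence theorems and the constructions of Day and Chu, recalled in
\S 3, we presuppose no earlier results.

\section{The category $\BV$}

We write $f\!:A\vdash B$ for an arrow with source $A$ and target $B$.
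By a \emph{duoidal} category we mean a category with a symmetric
monoidal structure $(\ot,I)$, whose symmetry is $\sigma$, a monoidal
structure $(\sq,I)$ with the same unit, and a natural transformation
\[
\zeta_{A,B,C,D}\!:(A\sq B)\ot(C\sq D)\vdash(A\ot C)\sq(B\ot D),
\]
such that
\begin{itemize}
\item[(1)] $\zeta$ and the unit isomorphism $I\vdash I\sq I$ make $\sq$
a symmetric lax monoidal functor with respect to $\ot$;
\item[(2)] the associativity and unit isomorphisms of $\sq$ are
monoidal natural transformations.
\end{itemize}
(Elsewhere such duoidal categories are qualified as normal and
$\ot$-symmetric.)

Read the associativity and unit isomorphisms of the two products as
rewriting rules that move parentheses to the right and delete $I$.
Rewriting terminates, and two rules overlap only if they belong to the
same product, in which case the coherence theorem of \cite{ML63}
applies. So all formal diagrams of these isomorphisms commute, and we
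omit the isomorphisms from our notation. The unit laws in (1) and (2)
then say the following:
\begin{itemize}
\item[$(\zeta I)$] $\zeta_{A,B,C,D}$ is an identity when one of the
pairs $(A,B)$, $(C,D)$, $(A,C)$ and $(B,D)$ is $(I,I)$.
\end{itemize}
By iterating $\zeta$ we obtain arrows
\[
(A_1\sq\ldots\sq A_n)\ot(B_1\sq\ldots\sq B_n)\vdash
(A_1\ot B_1)\sq\ldots\sq(A_n\ot B_n),
\]
where any $A_k$ or $B_k$ may be $I$. These arrows, and those built
from them and $\sigma$ with $\circ$, $\ot$ and $\sq$, are called
\emph{shuffles}.

An arrow $e\!:A\ot A'\vdash I$ is \emph{perfect} when for every $Q$
the map $h\mapsto e\circ(\mj_A\ot h)$ is a bijection from the arrows
$Q\vdash A'$ to the arrows $A\ot Q\vdash I$, and $e\circ\sigma$ has
the analogous property. A \emph{BV-category} is a duoidal category in
which
\begin{itemize}
\item[(3)] for every $A$ there is a perfect arrow $A\ot A'\vdash I$;
\item[(4)] if $e$ and $e'$ are perfect, then so is
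$(e\sq e')\circ\zeta$.
\end{itemize}
Condition (3) says that the category is star-autonomous, with $I$ as
dualizing object. Condition (4) says that the canonical arrow from
$A^\bot\sq B^\bot$ to $(A\sq B)^\bot$ is invertible. This is our
formulation of the BV-categories with negation of \cite{BPS12} and
\cite{HW25}. Presentations differ in detail, and everything below
refers to (1)--(4).

A \emph{literal} is a letter $p$ or its negation $\ov p$.
\emph{Formulae} are built from literals and the constant $I$ with the
binary connectives $\ot$, $\pr$ and $\sq$. The involution
$A\mapsto\ov A$ is extended from literals to formulae by
\[
\ov I=I,\qquad \ov{A\ot B}=\ov A\pr\ov B,\qquad
\ov{A\pr B}=\ov A\ot\ov B,\qquad \ov{A\sq B}=\ov A\sq\ov B.
\]

The objects of the category $\BV$ are the formulae. Its
\emph{structural} arrow terms are the identities, the associativity
and unit isomorphisms of $\ot$ and $\sq$ with their inverses, $\sigma$
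and $\zeta$. The other primitive arrow terms are
\[
e_p\!:p\ot\ov p\vdash I,\qquad
e_{A\pr B}\!:(A\pr B)\ot\ov A\ot\ov B\vdash I.
\]
We define $e_A\!:A\ot\ov A\vdash I$ for the remaining formulae by
\[
e_I=\mj_I,\quad e_{\ov p}=e_p\circ\sigma,\quad
e_{A\ot B}=e_{\ov A\pr\ov B}\circ\sigma,\quad
e_{A\sq B}=(e_A\sq e_B)\circ\zeta.
\]
Arrow terms are closed under $\circ$, $\ot$ and $\sq$, and under the
operation that gives $f^\sharp\!:Q\vdash\ov A$ from
$f\!:A\ot Q\vdash I$. The arrows of $\BV$ are arrow terms modulo the
congruence generated by the equations of duoidal categories and
\[
(\beta)\quad e_A\circ(\mj_A\ot f^\sharp)=f,\qquad\qquad
(\eta)\quad (e_A\circ(\mj_A\ot h))^\sharp=h.
\]

By induction on $A$ we have $e_{\ov A}=e_A\circ\sigma$, so every $e_A$
is perfect. Since the object $A'$ in (3) is unique up to a unique
isomorphism compatible with $e$, the category $\BV$ is a BV-category.
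It is free: given objects of a BV-category for the letters, we choose
perfect arrows for the letters and for the products $\ot$, by
recursion on formulae, and obtain a structure-preserving functor from
$\BV$, unique up to isomorphism.

Because $e_A$ and $e_B$ are perfect, there are unique \emph{evaluation}
arrows $\lambda\!:(A\pr B)\ot\ov A\vdash B$ and
$\rho\!:(A\pr B)\ot\ov B\vdash A$ such that
\[
(\mathit{ev})\qquad e_B\circ(\lambda\ot\mj)=e_{A\pr B}=
e_A\circ(\rho\ot\mj)\circ(\mj\ot\sigma).
\]

Consider finally the category \emph{Br} whose objects are finite
sequences of literals. An arrow is a partition of the occurrences in
its source and target into pairs, each consisting either of opposite
literals on the same side or of equal literals on different sides.
Arrows are composed by following paths and discarding loops. This
category is compact closed, and hence it is a BV-category in which
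$\sq$ is $\ot$. So we have a functor $G$ from $\BV$ to \emph{Br}, and
$Gf$ is the \emph{graph} of $f$. A type is \emph{balanced} when every
letter in it occurs exactly twice. Two arrows of the same balanced
type have the same graph.

\section{The categories $\Chu(\cT)$}

Let $\cT$ be a small duoidal category. For a presheaf $F$ on $\cT$, an
element $u\in F(Q)$ and $h\!:P\vdash Q$, we write $u\cdot h$ for the
restriction of $u$ along $h$. We write $\Yo Q$ for the presheaf
represented by $Q$.

We use the following facts on Day convolution (see \cite{D70} and
\cite{BS13}). The presheaves on $\cT$ form a duoidal category with
unit $\Yo I$, which is closed with respect to $\ot$, and $\Yo$
preserves the duoidal structure up to isomorphism. The presheaf
$F\ot F'$ is generated by elements $u\ot u'$ over $Q\ot Q'$, for
$u\in F(Q)$ and $u'\in F'(Q')$, subject to
$(u\cdot h)\ot(u'\cdot h')=(u\ot u')\cdot(h\ot h')$. The same holds
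for $\sq$. Structural arrows act on generators through the structural
arrows of $\cT$; for example, $\zeta$ sends $(u\sq v)\ot(u'\sq v')$ to
$((u\ot u')\sq(v\ot v'))\cdot\zeta$.

An object $X$ of $\Chu(\cT)$ consists of two presheaves $X^+$ and
$X^-$ and a \emph{pairing} $X^+\ot X^-\vdash\Yo I$. So for
$u\in X^+(P)$ and $v\in X^-(Q)$ we have an arrow
$\la u,v\ra\!:P\ot Q\vdash I$ of $\cT$, natural in $u$ and $v$. The
object $X^\bot$ is obtained by exchanging $X^+$ and $X^-$. A
\emph{form} on $X_1,\ldots,X_n$ is a family of components
\[
\varphi_k\!:\bigotimes_{l\neq k}X_l^+\vdash X_k^-
\qquad(1\leq k\leq n)
\]
such that the $n$ arrows $\bigotimes_l X_l^+\vdash\Yo I$ obtained by
pairing $\varphi_k$ with $X_k^+$ coincide. The arrows $X\vdash Y$ of
$\Chu(\cT)$ are the forms on $X,Y^\bot$. The component $X^+\vdash Y^+$
is the \emph{positive part} of the arrow.

By Chu's theorem (the appendix of \cite{B79}; see also \cite{S21}),
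$\Chu(\cT)$ is star-autonomous, with duality $(\;)^\bot$ and with
$(\Yo I,\Yo I)$ as both unit and dualizing object. We have
$(X\ot Y)^+=X^+\ot Y^+$, while $(X\ot Y)^-$ is the presheaf of pairs
of maps described in (iii) below. Arrows $X_1\ot\ldots\ot X_n\vdash Y$
correspond naturally to forms on $X_1,\ldots,X_n,Y^\bot$. Composition
is substitution of components, and transposition only changes the
place that counts as the target.

Let $X\sq Y$ be $(X^+\sq Y^+,X^-\sq Y^-)$, with the pairing
\[
\la u\sq u',v\sq v'\ra=(\la u,v\ra\sq\la u',v'\ra)\circ\zeta.
\]
The next lemma is an instance of the construction of \cite{HW25}. We
include a proof for our formulation of the axioms.

\prop{Chu Lemma}{$\Chu(\cT)$ is a BV-category, and taking positive
parts preserves its duoidal structure.}

\pf For forms $\varphi$ on $X_1,\ldots,X_n$ and $\psi$ on
$Y_1,\ldots,Y_n$, let $\varphi\sq\psi$ have as its $k$-th component
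\[
\bigotimes_{l\neq k}(X_l^+\sq Y_l^+)\vdash
\Big(\bigotimes_{l\neq k}X_l^+\Big)\sq\Big(\bigotimes_{l\neq k}Y_l^+\Big)
\vdash X_k^-\sq Y_k^-,
\]
where the first arrow is the lax monoidal structure of $\sq$ and the
second is $\varphi_k\sq\psi_k$. By (1) for presheaves, this is a form
on $X_1\sq Y_1,\ldots,X_n\sq Y_n$, and the operation respects
identities, substitution and permutation of places. Moreover,
$(X\sq Y)^\bot=X^\bot\sq Y^\bot$. Hence $\sq$ is a morphism of the
symmetric multicategories underlying the tensor products, which is to
say a symmetric lax monoidal functor. Its arrow $\zeta$ is $\sq$
applied to the two forms that represent $\mj_{X\ot Z}$ and
$\mj_{Y\ot W}$, and the positive part of this arrow is $\zeta$ of
presheaves.

The associativity and unit isomorphisms of $\sq$ are those of
presheaves on positive parts, and their inverses on negative parts. By
(2) for presheaves, they respect pairings and commute with the
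operation $\varphi\sq\psi$. So they are monoidal natural
transformations, and their equations hold componentwise. The unit
constraint of the lax functor is the isomorphism $I\vdash I\sq I$.

The perfect arrow $X\ot X^\bot\vdash I$ is given by the form on
$X,X^\bot$ whose components are identities. Since $\sq$ of two such
forms is again such a form, we have (4). \qed

Suppose we have chosen an object $z^\circ$ of $\cT$ for every literal
$z$, and an arrow $p^\circ\ot\ov p^{\,\circ}\vdash I$ for every letter
$p$. We interpret $p$ in $\Chu(\cT)$ by
$(\Yo p^\circ,\Yo\ov p^{\,\circ})$, with the pairing given by this
arrow, and we take $(\;)^\bot$ for duals. Let $[A]$ and $[f]$ be the
positive parts of the interpretations of a formula $A$ and of an arrow
$f$ of $\BV$. Then $A$ is interpreted by $([A],[\ov A])$, and we have
the following.
\begin{itemize}
\item[(i)] $[z]=\Yo z^\circ$, and $[\;]$ is a functor that preserves
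the duoidal structure.
\item[(ii)] $[e_A](u\ot v)=\la u,v\ra$.
\item[(iii)] An element $w$ of $[A\pr B](P)$ is a pair of maps
\[
w_1\!:[\ov A](Q)\to[B](P\ot Q),\qquad
w_2\!:[\ov B](Q')\to[A](P\ot Q'),
\]
natural in $Q$ and $Q'$, such that
$\la w_1u,v\ra=\la w_2v,u\ra\circ(\mj_P\ot\sigma)$. This common value
is $\la w,u\ot v\ra$. We have $[\lambda](w\ot u)=w_1u$ and
$[\rho](w\ot v)=w_2v$.
\end{itemize}

\section{The Gentzenization of $\BV$}

The arrows $A\vdash B$ of $\BV$ are in bijection with the arrows
$\ov B\ot A\vdash I$. It is therefore enough to describe arrows with
target $I$, and for them we introduce a second language.

The primitive \emph{Gentzen terms} are the structural arrow terms and
the terms $e_p$, for $p$ a letter. Gentzen terms are closed under
$\circ$, $\ot$ and $\sq$, and under two further operations:
\[
\frac{f\!:A\ot Q\vdash I}{\Lf f\!:(A\pr B)\ot Q\vdash B}
\qquad\qquad
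\frac{g\!:B\ot Q'\vdash I}{\Rt g\!:(A\pr B)\ot Q'\vdash A}
\]
The category $\GE$ has the formulae as objects. Its arrows are Gentzen
terms modulo the congruence generated by the equations of duoidal
categories and the following equations, for $f$ and $g$ as above:
\[
\begin{array}{ll}
(\Lf\ \mathit{nat}) & \Lf(f\circ(\mj\ot h))=\Lf f\circ(\mj\ot h),\\[1ex]
(\Rt\ \mathit{nat}) & \Rt(g\circ(\mj\ot h))=\Rt g\circ(\mj\ot h),\\[1ex]
(\Lf\Rt) & g\circ(\Lf f\ot\mj_{Q'})=
f\circ(\Rt g\ot\mj_Q)\circ(\mj\ot\sigma_{Q,Q'}).
\end{array}
\]

Gentzen terms are cut-free in the following sense. Every literal and
every formula $A\pr B$ that appears in a Gentzen term is a subformula
of its source. Composition is permitted, but it cannot introduce new
material. In the terminology of \cite{G07}, the term $e_p$ is the rule
$\mathsf{ai}{\uparrow}$, the term $\zeta$ is $\mathsf{q}{\uparrow}$,
and $\Lf f$ and $\Rt g$ are a switch followed by $f$ or $g$. So
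Gentzen terms with target $I$ are the duals of cut-free proofs of BV.

The arrow $Jf$ of $\BV$ \emph{denoted} by a Gentzen term $f$ is
defined by letting $J$ fix primitive terms and commute with $\circ$,
$\ot$ and $\sq$, and by
\[
J\Lf f=\lambda\circ(\mj\ot(Jf)^\sharp),\qquad
J\Rt g=\rho\circ(\mj\ot(Jg)^\sharp).
\]

\prop{Denotation Lemma}{$J$ is a functor from $\GE$ to $\BV$ that
preserves the duoidal structure.}

\pf The two naturality equations are respected because
$(k\circ(\mj\ot h))^\sharp=k^\sharp\circ h$ in $\BV$. By $(\beta)$ and
$(\mathit{ev})$, both sides of $(\Lf\Rt)$ denote
$e_{A\pr B}\circ(\mj\ot(Jf)^\sharp\ot(Jg)^\sharp)$. \qed

\section{Cut elimination in $\BV$}

Throughout this section we apply \S 3 with $\GE$ for $\cT$, with
$z^\circ=z$, and with the arrows $e_p$. In particular, $[I](P)$ is the
set of arrows $P\vdash I$ of $\GE$.

We define by induction on $A$ an element $r_A\in[A](A)$. If $A$ is a
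literal or $I$, then $r_A$ is $\mj_A$. Next,
\[
r_{A\ot B}=r_A\ot r_B,\qquad r_{A\sq B}=r_A\sq r_B,
\]
and $r_{A\pr B}$ is the pair $(w_1,w_2)$ given by
\[
w_1u=r_B\cdot\Lf\la r_A,u\ra,\qquad w_2v=r_A\cdot\Rt\la r_B,v\ra.
\]
These maps are natural by $(\Lf\ \mathit{nat})$ and
$(\Rt\ \mathit{nat})$. For $f=\la r_A,u\ra$ and $g=\la r_B,v\ra$ we
have $\la w_1u,v\ra=g\circ(\Lf f\ot\mj)$ and
$\la w_2v,u\ra=f\circ(\Rt g\ot\mj)$. So the condition in (iii) is
exactly $(\Lf\Rt)$.

In the opposite direction, we define for $u\in[A](P)$ an arrow
$\tau u\!:P\vdash A$ of $\BV$, in such a way that
$\tau(u\cdot h)=\tau u\circ Jh$. If $A$ is a literal or $I$, then
$\tau$ is $J$. On the generators of $[A\ot B]$ and $[A\sq B]$ we put
\[
\tau(u\ot v)=\tau u\ot\tau v,\qquad \tau(u\sq v)=\tau u\sq\tau v,
\]
which respects the relations between the generators. For
$w\in[A\pr B](P)$, let $\tau w$ be the unique arrow such that
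\[
e_{A\pr B}\circ(\tau w\ot\mj)=J\la w,r_{\ov A}\ot r_{\ov B}\ra.
\]

\prop{Pairing Lemma}{For every formula $C$, and for all elements $u$
of $[C]$ and $v$ of $[\ov C]$, we have in $\BV$
\[
{\rm(a)}\quad J\la u,v\ra=e_C\circ(\tau u\ot\tau v),\qquad\qquad
{\rm(b)}\quad \tau r_C=\mj_C.
\]}

\pf We proceed by induction on the number of connectives in $C$,
treating $C$ and $\ov C$ together. By symmetry, (a) for $C$ is
equivalent to (a) for $\ov C$. Both sides of (a) are natural, so it is
enough to verify it on generators. For literals and $I$ both
assertions are immediate, and (b) for $A\ot B$ and $A\sq B$ follows at
once from the induction hypothesis.

For (a) with $C$ being $A\sq B$, the induction hypothesis and the
naturality of $\zeta$ give
\[
\begin{array}{rl}
J\la u\sq u',v\sq v'\ra
&=(e_A\sq e_B)\circ((\tau u\ot\tau v)\sq(\tau u'\ot\tau v'))\circ\zeta\\[.5ex]
&=e_{A\sq B}\circ((\tau u\sq\tau u')\ot(\tau v\sq\tau v')).
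\end{array}
\]

It remains to consider $A\pr B$. Fix an element $w$ of $[A\pr B]$, and
let $\Phi(u,v)$ be $J\la w,u\ot v\ra$. By (iii) and (a) for $B$,
\[
\Phi(u,v)=e_B\circ(\tau(w_1u)\ot\tau v).
\]
We compare this with its instance where $v$ is $r_{\ov B}$, using (b)
for $\ov B$, and obtain
$\Phi(u,v)=\Phi(u,r_{\ov B})\circ(\mj\ot\mj\ot\tau v)$. The same
argument with $w_2$ yields
$\Phi(u,v)=\Phi(r_{\ov A},v)\circ(\mj\ot\tau u\ot\mj)$. Hence
\[
\Phi(u,v)=\Phi(r_{\ov A},r_{\ov B})\circ(\mj\ot\tau u\ot\tau v)
=e_{A\pr B}\circ(\tau w\ot\tau u\ot\tau v),
\]
which is (a).

For (b), the induction hypothesis gives $J\la r_A,r_{\ov A}\ra=e_A$
and $J\la r_B,r_{\ov B}\ra=e_B$. Since $e_A^\sharp=\mj_{\ov A}$ by
$(\eta)$, we have
\[
J\la r_{A\pr B},r_{\ov A}\ot r_{\ov B}\ra
=J\big(\la r_B,r_{\ov B}\ra\circ(\Lf\la r_A,r_{\ov A}\ra\ot\mj)\big)
=e_B\circ(\lambda\ot\mj)=e_{A\pr B}.
\]
So $\tau r_{A\pr B}$ is the identity. \qed

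For an arrow $f\!:A\vdash I$ of $\BV$, let $Nf$ be $[f]r_A$. This is
an arrow $A\vdash I$ of $\GE$.

\prop{Cut-Elimination Theorem}{For every arrow $f\!:A\vdash I$ of
$\BV$ we have $f=JNf$. So $f$ is denoted by a Gentzen term.}

\pf We show by induction on an arbitrary arrow term $f\!:C\vdash D$ of
$\BV$ that for every element $u$ of $[C]$
\[
(\ast)\qquad \tau([f]u)=f\circ\tau u.
\]
For structural terms this holds on generators, because $J$ preserves
structural arrows and these arrows are natural in $\BV$. For $e_p$ and
$e_{A\pr B}$ it is (ii) together with (a) of the Pairing Lemma. The
steps for $\circ$, $\ot$ and $\sq$ are immediate from (i).

Suppose $(\ast)$ holds for $f\!:A\ot Q\vdash I$. Let $u$ be an element
of $[Q]$, and let $v$ be $[f^\sharp]u$. By (ii) and $(\beta)$ we have
$\la r_A,v\ra=[f](r_A\ot u)$. The Pairing Lemma and the induction
hypothesis then give
\[
e_A\circ(\mj\ot\tau v)=J\la r_A,v\ra=f\circ(\mj\ot\tau u)
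=e_A\circ(\mj\ot(f^\sharp\circ\tau u)).
\]
As $e_A$ is perfect, $\tau v=f^\sharp\circ\tau u$. This completes the
induction.

For $f\!:A\vdash I$ we now have
$JNf=\tau([f]r_A)=f\circ\tau r_A=f$. \qed

\prop{Conservativeness Theorem}{For every arrow $f\!:A\vdash I$ of
$\GE$ we have $NJf=f$. So two Gentzen terms with target $I$ denote the
same arrow of $\BV$ iff they are equal in $\GE$.}

\pf We show by induction on an arbitrary Gentzen term $f\!:C\vdash D$
that
\[
(\ast\ast)\qquad [Jf]r_C=r_D\cdot f.
\]
For structural terms this is the description of structural arrows of
presheaves in \S 3, and for $e_p$ it is the definition of the pairing.
The steps for $\circ$, $\ot$ and $\sq$ follow from (i) and the
naturality of the maps $[Jf]$.

Suppose $(\ast\ast)$ holds for $f\!:A\ot Q\vdash I$, and let $u$ be
$[(Jf)^\sharp]r_Q$. By (ii) and $(\beta)$ we have
$\la r_A,u\ra=[Jf](r_A\ot r_Q)=f$. Hence, by (iii),
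\[
[J\Lf f](r_{A\pr B}\ot r_Q)=[\lambda](r_{A\pr B}\ot u)
=r_B\cdot\Lf\la r_A,u\ra=r_B\cdot\Lf f.
\]
The step for $\Rt$ is symmetric. When $D$ is $I$, the equation
$(\ast\ast)$ is the assertion of the theorem. \qed

The two theorems together give a bijection between the arrows
$A\vdash B$ of $\BV$ and the arrows $\ov B\ot A\vdash I$ of $\GE$.

\section{Decidability of equality in $\BV$}

A formula is \emph{prime} when it is a literal or of the form
$A\pr B$. In this section we treat the associativity and unit
isomorphisms of $\GE$ literally as identities. By the remark in \S 2,
this replaces $\GE$ by an equivalent category. An object is now either
$I$ or a word without $I$, built from primes with the associative
operations $\ot$ and $\sq$.

The \emph{weight} of an object is the number of occurrences of
literals and of $\pr$ in it. Every prime has positive weight. An
object is \emph{relevant to} $A$ when its weight is at most that of
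$A$ and its primes are subformulae of $A$. Only finitely many objects
are relevant to $A$. By induction on Gentzen terms, if the source of a
term is relevant to $A$, then so are the sources and targets of all
its subterms.

\prop{Finiteness Lemma}{There are only finitely many arrows of $\GE$
with a given source.}

\pf We proceed by induction on the weight of the source $A$. By
functoriality, every arrow from $A$ is a composite of \emph{steps}. A
step is $\sigma$, $\zeta$, $e_p$, $\Lf f$ or $\Rt f$, placed in a
context built from identities with $\ot$ and $\sq$. The source of $f$
in the last two cases has smaller weight than $A$. So, by the
induction hypothesis, only finitely many arrows can occur as steps.

Steps with $e_p$, $\Lf$ or $\Rt$ lower the weight. The other steps
preserve the occurrences of primes, and for them we count the pairs of
occurrences that are joined by $\sq$. A step with $\sigma$ leaves this
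number unchanged. A step with $\zeta_{B,C,D,E}$ increases it, unless
one of $B$ and $E$ is $I$ and one of $C$ and $D$ is $I$. In that case
the step is an identity, by $(\zeta I)$. So, once identities are
omitted, the number of steps other than those with $\sigma$ is bounded
in terms of $A$.

It remains to see that there are finitely many composites of steps
with $\sigma$ from a given word. On a prime there is only the
identity. On $P_1\sq\ldots\sq P_n$ such a composite is a $\sq$-product
of composites on the factors. On $P_1\ot\ldots\ot P_n$ it is, by
naturality and the symmetric coherence theorem of \cite{ML63}, a
$\ot$-product of composites on the factors followed by one of at most
$n!$ permutations. We conclude by induction on the word. \qed

\prop{Decidability Theorem}{The hom-sets of $\BV$ are finite, and it
is decidable whether two arrow terms of $\BV$ are equal.}

\pf Finiteness follows from the last lemma and \S 5. To compare two
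arrow terms, we first transpose them to terms of a type $A\vdash I$.
We enumerate the equations of $\BV$ until we find Gentzen terms $f$
and $g$ that denote them. This search ends, by the Cut-Elimination
Theorem. By the Conservativeness Theorem, it remains to decide whether
$f=g$ in $\GE$.

The arrows of $\GE$ between objects relevant to $A$ form a many-sorted
algebra, whose sorts are the pairs of such objects. Its operations are
the primitive terms and the instances of $\circ$, $\ot$, $\sq$, $\Lf$
and $\Rt$ at these sorts. There are finitely many sorts and
operations, and the equations of \S 4 have finitely many instances at
these sorts, with variables for arrows. A chain of rewritings between
two terms with a relevant source contains only terms with that source.
So the algebra is the initial model of this finite set of equations,
which can be computed from $A$. By the Finiteness Lemma, it is finite.

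We now search in parallel for a derivation of $f=g$, and for a finite
model of the equations in which $f$ and $g$ differ. Exactly one of the
two searches succeeds. (This last argument goes back to
\cite{McK43}.) \qed

\section{The category $\Pos$}

From now on $i$ and $j$ stand for $1$ and $2$, in either order. We fix
sixteen letters $a_i,b_i,c_i,d_i,p_i,q_i,x_i,y_i$, and put
\[
A_i=a_i\sq b_i,\qquad C_i=c_i\sq d_i,\qquad
S_i=p_i\sq q_i,\qquad U_i=x_i\sq y_i,
\]
\[
\begin{array}{l}
K=(a_1\sq q_1)\ot(p_1\sq b_2)\ot(a_2\sq q_2)\ot(p_2\sq b_1),\\[.5ex]
K'=(c_1\sq y_1)\ot(x_1\sq d_2)\ot(c_2\sq y_2)\ot(x_2\sq d_1).
\end{array}
\]

A \emph{token} is a literal or one of three new symbols $t$, $m_1$ and
$m_2$. A \emph{state} is a finite partial order labelled by tokens,
taken up to isomorphism. On states, $\ot$ is disjoint union, $P\sq Q$
is the disjoint union with all of $P$ put below all of $Q$, and $I$ is
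the empty state. So every expression built from tokens with $\ot$ and
$\sq$ names a state.

A subset of a state is a \emph{module} when every element outside it
is below all its members, or above all its members, or incomparable
with all its members. A \emph{move} either enlarges the order of a
state, or replaces a module isomorphic to the left-hand side of one of
the following rules by the right-hand side:
\[
\begin{array}{lll}
(\mathit{cancel}) & z\ot\ov z\leadsto I,\quad\mbox{for $z$ a literal},\\[.5ex]
(t_i) & t\ot S_i\leadsto\ov{S_j},\\[.5ex]
(\mathit{close}) & t\ot S_1\ot S_2\leadsto I,\\[.5ex]
(m_i) & m_i\ot A_i\leadsto\ov{C_i},\qquad m_i\ot C_i\leadsto\ov{A_i}.
\end{array}
\]
The new elements inherit the relations of the module to the remaining
elements, and the order among the remaining elements is kept. A
\emph{run} is a finite sequence of moves, and its \emph{index} is the
number of uses of $(t_1)$ in it. A pair of states $(P,Q)$ is
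\emph{degenerate} when some run from $P$ to $Q$ uses
$(\mathit{close})$.

The objects of the category $\Pos$ are the states. If $(P,Q)$ is not
degenerate, then the arrows $P\vdash Q$ are the indices of runs from
$P$ to $Q$. If $(P,Q)$ is degenerate, then all these indices are
identified, and there is a single arrow $P\vdash Q$.

Runs can be concatenated. They can also be performed inside either
factor of $\ot$ or $\sq$, since a module of a factor is a module of
the product. These constructions add indices, and they preserve the
property of using $(\mathit{close})$. So they define $\circ$, $\ot$
and $\sq$ on arrows. The structural arrows are given by runs of index
$0$: the arrow $\zeta$ enlarges the order, and the others are
identities. The two sides of each equation of duoidal categories have
the same type and the same index. Hence $\Pos$ is a small duoidal
category.

Let $P_0$ be the state $t\ot K\ot m_1\ot m_2\ot K'$. Its order
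consists of the relations
\[
a_i<q_i,\qquad p_j<b_i,\qquad c_i<y_i,\qquad x_j<d_i.
\]

\prop{Nondegeneracy Lemma}{The pair $(P_0,U_1\ot U_2)$ is not
degenerate.}

\pf Suppose a run from $P_0$ to $U_1\ot U_2$ uses $(\mathit{close})$.
The rules produce only negated letters, and each of $t$, $m_1$ and
$m_2$ is used exactly once. So every token labels at most one element
in the whole run, and we name elements by their tokens. A relation
between two elements persists as long as both are present. We use
repeatedly that if $s$ is below some member of a module and $s'$ is
above some member of it, both being outside it, then $s$ is below and
$s'$ is above the whole module, and $s<s'$.

The elements of $U_1$ and $U_2$ are present throughout. So at no stage
do we have $x_j<y_i$.

The token $m_i$ is not used with $C_i$, since $x_j<d_i$ and $c_i<y_i$
would then give $x_j<y_i$. So it is used with $A_i$. This cannot
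happen before the move $(\mathit{close})$. Otherwise $p_j<b_i$ and
$a_i<q_i$ would give $p_j<q_i$, whereas $(\mathit{close})$ requires
$S_1$ and $S_2$ to be incomparable.

At the move $(\mathit{close})$, therefore, $a_1$, $a_2$, $b_1$ and
$b_2$ are present. The first two are below the module, and the last
two are above it. From then on we have
\[
a_1<b_2\qquad\mbox{and}\qquad a_2<b_1.
\]

Let $m_i$ be the first of $m_1$ and $m_2$ to be used. At that move
$a_j$ is below the module $m_i\ot A_i$ and $b_j$ is above it, and so
afterwards
\[
a_j<\ov{c_i}<\ov{d_i}<b_j.
\]
Later $m_j\ot A_j$ must be a module, and a module contains everything
that lies between two of its members. So $\ov{c_i}$ and $\ov{d_i}$
must be removed first, which can be done only by $(\mathit{cancel})$.
Cancelling $\ov{c_i}$ with $c_i$ gives $a_j<y_i$, because $c_i<y_i$.
Cancelling $\ov{d_i}$ with $d_i$ gives $x_j<b_j$, because $x_j<d_i$.
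When $m_j$ is used, $x_j$ is then below the module $m_j\ot A_j$ and
$y_i$ is above it. This gives $x_j<y_i$, a contradiction. \qed

\section{Failure of graph coherence for $\BV$}

Consider the formulae
\[
T=\ov{S_1}\pr\ov{S_2},\qquad M_i=\ov{A_i}\pr\ov{C_i},\qquad
D=T\ot K\ot M_1\ot M_2\ot K'.
\]
The type $D\vdash U_1\ot U_2$ is balanced, and $I$ does not occur in
it. We construct two arrows $g_1$ and $g_2$ of $\BV$ of this type.

Let $k_i$ be the following composite:
\[
\begin{array}{rll}
T\ot K & \vdash\ (a_i\sq(T\ot S_i)\sq b_j)\ot(p_j\sq b_i\sq a_j\sq q_j)
& \mbox{by a shuffle,}\\[.5ex]
& \vdash\ (a_i\sq\ov{p_j}\sq\ov{q_j}\sq b_j)\ot(p_j\sq b_i\sq a_j\sq q_j)
& \mbox{by evaluation,}\\[.5ex]
& \vdash\ a_i\sq(\ov{p_j}\ot p_j)\sq b_i\sq a_j\sq(\ov{q_j}\ot q_j)\sq b_j
& \mbox{by a shuffle,}\\[.5ex]
& \vdash\ A_i\sq A_j & \mbox{by two arrows $e$.}
\end{array}
\]
So $T\ot K$ yields $A_1$ and $A_2$ in either order. (The type
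$T\ot K\vdash A_1\ot A_2$ is, up to duality and renaming, the formula
of \cite{NS23} that is provable in pomset logic and not in BV. We do
not need this fact.) Let $n_i$ be a shuffle followed by two
evaluations:
\[
(A_i\sq A_j)\ot M_1\ot M_2\vdash(M_i\ot A_i)\sq(M_j\ot A_j)
\vdash\ov{C_i}\sq\ov{C_j}.
\]
Let $l_i$ be the following composite, in which shuffles alternate with
arrows $e$:
\[
\begin{array}{l}
(\ov{C_i}\sq\ov{C_j})\ot K'\\[.5ex]
\quad\vdash\ (\ov{c_i}\sq x_j\sq(\ov{d_i}\ot d_i)\sq(\ov{c_j}\ot c_j)
\sq y_j\sq\ov{d_j})\ot(c_i\sq U_i\sq d_j)\\[.5ex]
\quad\vdash\ (\ov{c_i}\sq U_j\sq\ov{d_j})\ot(c_i\sq U_i\sq d_j)\\[.5ex]
\quad\vdash\ (\ov{c_i}\ot c_i)\sq(U_1\ot U_2)\sq(\ov{d_j}\ot d_j)\\[.5ex]
\quad\vdash\ U_1\ot U_2.
\end{array}
\]
Finally, let
\[
g_i=l_i\circ(n_i\ot\mj_{K'})\circ(k_i\ot\mj_{M_1\ot M_2\ot K'})
\!:D\vdash U_1\ot U_2.
\]

\prop{Noncoherence Theorem}{We have $Gg_1=Gg_2$, and $g_1\neq g_2$ in
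$\BV$. So the functor $G$ from $\BV$ to Br is not faithful, even on
balanced types without constants.}

\pf The graphs are equal because the type is balanced. To separate the
arrows we apply \S 3 with $\Pos$ for $\cT$. For a literal $z$, the
object $z^\circ$ is the state with the single token $z$, and the
pairing is given by $(\mathit{cancel})$. If $F$ is built from literals
with $\ot$ and $\sq$, then by (i) we may identify $[F]$ with $\Yo F$.
Let $r_F\in[F](F)$ be the identity.

By (iii) and the Yoneda Lemma, an element of $[T](t)$ is a pair of
arrows $t\ot S_1\vdash\ov{S_2}$ and $t\ot S_2\vdash\ov{S_1}$ of $\Pos$
that induce the same arrow $t\ot S_1\ot S_2\vdash I$. The moves
$(t_1)$ and $(t_2)$ give such a pair, because $(t\ot S_1\ot S_2,I)$ is
degenerate. Call this element $r_T$. Similarly, the two moves $(m_i)$
give an element $r_{M_i}$ of $[M_i](m_i)$, since both induced arrows
$m_i\ot A_i\ot C_i\vdash I$ have index $0$.

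Now let $F$ be built with $\ot$ and $\sq$ from $I$, literals, $T$,
$M_1$ and $M_2$. Let $F^\circ$ be the state obtained by putting $t$
for $T$ and $m_i$ for $M_i$. Let $r_F\in[F](F^\circ)$ be built with
$\ot$ and $\sq$ from the elements just defined.

The arrow $g_i$ is built with $\circ$, $\ot$ and $\sq$ from structural
arrows, arrows $e_z$ for literals $z$, and the evaluations
$T\ot S_i\vdash\ov{S_j}$ and $M_k\ot A_k\vdash\ov{C_k}$, for
$k\in\{1,2\}$. Each of these arrows $s\!:F\vdash F'$ satisfies
\[
[s]r_F=r_{F'}\cdot s^\circ,
\]
where $s^\circ$ is respectively the structural arrow of $\Pos$, the
move $(\mathit{cancel})$, the move $(t_i)$ or the move $(m_k)$. This
holds by (i), (ii) and (iii), and it is preserved by $\circ$, $\ot$
and $\sq$. Since $D^\circ$ is $P_0$, the element $[g_i]r_D$ is
therefore the arrow $P_0\vdash U_1\ot U_2$ of $\Pos$ given by a run
that uses $(t_i)$ once and does not use $(t_j)$.

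This run has index $1$ for $g_1$ and index $0$ for $g_2$. By the
Nondegeneracy Lemma, different indices are different arrows of this
type. So $[g_1]\neq[g_2]$, and hence $g_1\neq g_2$. \qed

By the Cut-Elimination Theorem, $g_1$ and $g_2$ may be presented as
two cut-free proofs of one formula of BV. These proofs link the same
occurrences of letters, and the BV-category $\Chu(\Pos)$ tells them
apart. So identifying proofs by their graphs is not sound for
BV-categories. The same follows for every notion of BV-category whose
axioms are consequences of (1)--(4).

A notion of model for which graphs are sound must therefore have
further axioms, and these must imply $g_1=g_2$. We leave open whether
finitely many additional equations suffice.

\end{document}
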